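\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\de}{\partial}
\newcommand{\ps}{{\sf Psh}}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The pluricomplex Poisson kernel: a short proof]{A short proof of the existence and continuity of the pluricomplex Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Saracco and Trapani attached to each boundary point of a strongly pseudoconvex domain in a Stein manifold a maximal plurisubharmonic function, the {\sl pluricomplex Poisson kernel}. It is continuous, has a simple non-tangential pole at that point, and vanishes on the rest of the boundary. We give a short elementary proof of their theorem, based on two explicit barriers and a holomorphic perturbation of the identity. The proof needs only a $C^2$ boundary, and it shows that away from the pole the kernel is Lipschitz up to the boundary.
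\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The negative Poisson kernel $-\frac{1-|\zeta|^2}{|1-\zeta|^2}$ of the unit disc solves an extremal problem. By the Phragm\'en-Lindel\"of theorem, it is the largest negative subharmonic function $u$ with $\limsup_{t\to1^-}(1-t)u(t)\leq-2$.

This description carries over to several variables. For smooth strongly convex domains, Bracci and Patrizio \cite{BP} built a kernel from complex geodesics, using the spherical representation of Chang, Hu and Lee \cite{CHL}. Its extremal property was established by Bracci, Patrizio and Trapani \cite{BPT}. The construction was extended to strongly linearly convex domains with $C^3$ boundary by Huang and Wang \cite{HW}, and to convex domains of finite type by Arosio, Bracci and Fiacchi \cite{ABF}. Recently Wang \cite{Wang} showed that the associated Monge-Amp\`ere problem has non-proportional solutions, even in the ball.

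For strongly pseudoconvex domains, Bracci, Saracco and Trapani \cite{BST} took the extremal problem as the definition. Let $D\subset\C^n$ be such a domain, let $p\in\de D$, and let $\nu_p$ be the outer unit normal at $p$. Denote by $\Gamma_p$ the set of smooth curves $\gamma:[0,1]\to D\cup\{p\}$ with $\gamma([0,1))\subset D$, $\gamma(1)=p$ and $\gamma'(1)\notin T_p\de D$. Let $\Sp$ consist of the negative plurisubharmonic functions $u$ on $D$ such that
\[
\limsup_{t\to1}\,(1-t)u(\gamma(t))\leq-2\Re\frac1{\la\gamma'(1),\nu_p\ra}\quad\hbox{for all }\gamma\in\Gamma_p.
\]
For smooth boundaries, and with continuity in place of the Lipschitz property, the following is \cite[Theorem 1.2]{BST}.

\begin{theorem}\label{main}
Let $D\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary and let $p\in\de D$. Then $\Sp$ has a largest element $\Omega_{D,p}$, and this is a maximal plurisubharmonic function. Extended by $0$ to $\de D\setminus\{p\}$, it is continuous on $\overline D\setminus\{p\}$, and Lipschitz on each compact subset of $\overline D\setminus\{p\}$. Finally, for all $\gamma\in\Gamma_p$,
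\[
\lim_{t\to1}\,(1-t)\Omega_{D,p}(\gamma(t))=-2\Re\frac1{\la\gamma'(1),\nu_p\ra}.
\]
\end{theorem}

As in \cite{BST}, the theorem remains true for relatively compact domains in a Stein manifold, with a linear form $\theta$ in the role of $\la\cdot,\nu_p\ra$. We prove it in this generality.

The proof in \cite{BST} obtains lower bounds from global holomorphic peak functions, and upper bounds from the convex theory of \cite{BPT} and Fefferman's extension theorem. Its main step is continuity. For this, the domain is embedded in a convex one by Forn{\ae}ss' theorem, Wikstr\"om's approximation theorem on analytic varieties is applied, and Edwards' duality theorem is used to compare the Jensen measures of two weighted cones of functions.

None of these results is needed here. By cutting off the reciprocal of the Levi polynomial we write down elements of $\Sp$ which give
\[
|\Omega_{D,p}(z)|\leq C\,\frac{{\rm dist}(z,\de D)}{|z-p|^5}.
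\]
We then compose $\Omega_{D,p}$ with a map which sends a given point $a$ to a nearby point $b$ and moves each $z$ by $O(|b-a|\,|z-p|^5)$. The two fifth powers cancel, and the extremal property yields $\Omega_{D,p}(b)\leq\Omega_{D,p}(a)+O(|b-a|)$. In $\C^n$ the map is a polynomial, and the whole proof uses only Taylor's formula, the one-variable Phragm\'en-Lindel\"of principle and the basic properties of plurisubharmonic functions. On a Stein manifold we also use an embedding in $\C^N$ and a holomorphic retraction.

Several of the ideas are borrowed. Comparing an envelope with its translates is the method of Walsh \cite{Wa}. Perturbations $z\mapsto z+f(z)(b-a)$ with $f$ vanishing at the pole were used for the pluricomplex Green function by Nikolov, Pflug and Thomas \cite[proof of Proposition 5]{NPT}, following work of B\l ocki \cite{Bl}. Lemma~\ref{upper} is the case of the ball in \cite[Theorem 5.1]{BPT}, and we include its direct proof. The use of an inscribed ball to handle the upper regularization, and the gluing argument for maximality, follow \cite[Section 2]{BST}. What we add is the scaled barrier of Lemma~\ref{lower}, and the observation that its blow-up at a boundary pole is offset by the order of vanishing of $f$.

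\section{The kernel and its first properties}\label{first}

From now on, $M$ is a Stein manifold of dimension $n$, $D\subset\subset M$ is a strongly pseudoconvex domain with $C^2$ boundary, and $p\in\de D$. We fix a $\C$-linear form $\theta:T_pM\to\C$ whose real part vanishes on $T_p\de D$ and is positive on outward vectors. These are the forms called $\theta_{\alpha_p}$ in \cite{BST}. We regard $M$ as a closed complex submanifold of some $\C^N$ \cite[Chapter VII]{GR}, with $p=0$, and all norms are Euclidean. For Theorem~\ref{main} itself, take $M=\C^N=\C^n$ and $\theta=\la\cdot,\nu_p\ra$.

Let $\rho\in C^2(M)$ be a defining function for $D$ which is strictly plurisubharmonic near $\overline D$, scaled so that $d\rho_p=\Re\theta$. (As usual, one starts from a defining function which is strictly plurisubharmonic near $\de D$, takes a regularized maximum with a negative constant close to $0$, and adds a small multiple of $|z|^2$ cut off near $\de D$.) In local coordinates $x$ centered at $p$, let
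\[
h:=-2\sum_j\frac{\de\rho}{\de x_j}(p)\,x_j-\sum_{j,k}\frac{\de^2\rho}{\de x_j\de x_k}(p)\,x_jx_k
\]
be the Levi polynomial. Then $h(p)=0$ and $dh_p=-\theta$. By Taylor's formula, $\rho+\Re h$ equals the complex Hessian of $\rho$ at $p$, evaluated on $x$, up to $o(|x|^2)$. Hence there are $r_0\in(0,1)$ and $c,C>0$ such that $h$ is holomorphic near $U:=\{z\in M:|z|\leq r_0\}$ and
\begin{equation}\label{levi}
c|z|^2\leq\rho(z)+\Re h(z)\leq C|z|^2\quad\hbox{on }U.
\end{equation}
In particular $\Re h\geq c|z|^2>0$ on $D\cap U$, so that
\[
H:=-2\Re\frac1h
\]
is negative and pluriharmonic there.

Define $\Gamma_p$ as in the introduction. Only the germ of a curve at $t=1$ will matter, so we identify curves with their germs. Since $d\rho_p=\Re\theta$, the set $\Gamma_p$ then consists exactly of the smooth germs in $M$ with $\gamma(1)=p$ and $\Re\theta(\gamma'(1))>0$. For $\gamma\in\Gamma_p$ we have
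\begin{equation}\label{hgamma}
h(\gamma(t))=(1-t)\big(\theta(\gamma'(1))+o(1)\big),
\end{equation}
and therefore
\begin{equation}\label{Hlimit}
\lim_{t\to1}\,(1-t)H(\gamma(t))=\ell(\gamma):=-2\Re\frac1{\theta(\gamma'(1))}.
\end{equation}

\begin{definition}
Let $\Sp$ be the family of all $u\in\ps(D)$ such that $u<0$ and
\begin{equation}\label{pole}
\limsup_{t\to1}\,(1-t)u(\gamma(t))\leq\ell(\gamma)\quad\hbox{for all }\gamma\in\Gamma_p.
\end{equation}
The {\sl pluricomplex Poisson kernel} of $D$ at $p$ is $\Omega=\Omega_{D,p}:=\sup\{u:u\in\Sp\}$.
\end{definition}

We begin with the lower barrier. Fix a smooth function $\chi:\C^N\to[0,1]$, compactly supported in $\{|z|<1\}$ and equal to $1$ on $\{|z|\leq1/2\}$. Put $\chi_r(z):=\chi(z/r)$. For $r\leq r_0$ we extend $\chi_rH$ by zero to a smooth function on $D$.

\begin{lemma}\label{lower}
There exists $A>0$ such that, for all $r\in(0,r_0]$,
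\[
u_r:=\chi_rH+Ar^{-5}\rho\in\Sp.
\]
\end{lemma}

\begin{proof}
Since $H$ is pluriharmonic,
\[
dd^c(\chi_rH)=H\,dd^c\chi_r+d\chi_r\wedge d^cH+dH\wedge d^c\chi_r.
\]
This form vanishes outside $D\cap\{r/2\leq|z|\leq r\}$. On that set $|h|\geq cr^2/4$, so
\[
H=O(r^{-2}),\quad dH=O(r^{-4}),\quad d\chi_r=O(r^{-1}),\quad dd^c\chi_r=O(r^{-2}).
\]
Thus $dd^c(\chi_rH)=O(r^{-5})$ uniformly on $D$. As $\rho$ is strictly plurisubharmonic on the compact set $\overline D$, one large $A$ makes every $u_r$ plurisubharmonic. Clearly $u_r<0$. Finally $u_r-H$ is bounded near $p$, so \eqref{pole} follows from \eqref{Hlimit}.
\end{proof}

The upper barrier comes from the following classical fact.

\begin{lemma}\label{PL}
Let $v\leq0$ be subharmonic, or identically $-\infty$, on $\{\Re\tau>0\}\subset\C$. If $\limsup_{x\to+\infty}v(x)/x\leq-2$ along the real axis, then $v(\tau)\leq-2\Re\tau$ for all $\tau$.
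\end{lemma}

\begin{proof}
We use the Phragm\'en-Lindel\"of principle \cite[Section 2.3]{Ra} in two cases: a subharmonic function with at most linear growth from above in a quadrant, or bounded above in a half-plane, does not exceed the supremum of its upper limits at finite boundary points.

Let $0<\lambda<2$ and $f(\tau):=v(\tau)+\lambda\Re\tau$. Then $f(\tau)\leq\lambda|\tau|$, the upper limits of $f$ on the imaginary axis are at most $0$, and $f$ is bounded above on the positive real axis. The first case, applied in both quadrants, shows that $f$ is bounded above. The second gives $f\leq0$. Now let $\lambda\to2$.
\end{proof}

Since $dh_p\neq0$, we can choose local coordinates $w=(w_1,\ldots,w_n)$ centered at $p$ with $w_1=h$. By the upper bound in \eqref{levi}, for small $R>0$ the coordinate ball
\[
B:=\{w:|w|^2<R\,\Re w_1\}
\]
is contained in $D\cap U$. We fix such an $R$.

\begin{lemma}\label{upper}
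Every $u\in\Sp$ satisfies
\begin{equation}\label{ball}
u(w)\leq H(w)+\frac2R\,\frac{|w|^2}{|w_1|^2}<0\quad\hbox{for all }w\in B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in\C^n$ with $\xi_1=1$, and put $k:=|\xi|^2/R$. The point $\xi/\tau$ lies in $B$ exactly when $\Re\tau>k$. The segment $\gamma(t)=(1-t)\xi$ has $\theta(\gamma'(1))=1$, so \eqref{pole} gives $\limsup_{x\to+\infty}u(\xi/x)/x\leq-2$. Lemma~\ref{PL}, applied to $\tau\mapsto u(\xi/(\tau+k))$, yields
\[
u(\xi/\tau)\leq-2\Re\tau+2k\quad\hbox{for }\Re\tau>k.
\]
Given $w\in B$, take $\xi=w/w_1$ and $\tau=1/w_1$. This proves the first inequality, and the second is the condition $\Re\tau>k$.
\end{proof}

\begin{proposition}\label{props}
The kernel $\Omega$ has the following properties:
\begin{enumerate}
\item $\Omega\in\Sp$, and $\lim_{t\to1}(1-t)\Omega(\gamma(t))=\ell(\gamma)$ for all $\gamma\in\Gamma_p$;
\item there exists $K>0$ such that
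\begin{equation}\label{boundary}
K\,\frac{\rho(z)}{|z|^5}\leq\Omega(z)<0\quad\hbox{for all }z\in D.
\end{equation}
\end{enumerate}
In particular, $\Omega$ is locally bounded and tends to $0$ at every point of $\de D\setminus\{p\}$.
\end{proposition}

\begin{proof}
(1) The family $\Sp$ is nonempty and bounded above by $0$. So the upper semicontinuous regularization $\Omega^*$ is plurisubharmonic \cite[Section 2.9]{Kl}, and $\Omega^*\leq0$. The majorant in \eqref{ball} is continuous on $B$, hence $\Omega^*$ satisfies \eqref{ball} too. By the maximum principle, $\Omega^*<0$ in $D$.

Let $\gamma\in\Gamma_p$. Along $\gamma$ we have $|w|=O(1-t)$, while $\Re w_1/(1-t)$ has a positive limit by \eqref{hgamma}. Thus $\gamma$ eventually lies in $B$, and $|w|/|w_1|$ stays bounded on it. By \eqref{ball} and the inequality $\Omega^*\geq u_{r_0}$,
\[
\Omega^*(\gamma(t))=H(\gamma(t))+O(1)\quad\hbox{as }t\to1.
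\]
By \eqref{Hlimit}, $(1-t)\Omega^*(\gamma(t))\to\ell(\gamma)$. Hence $\Omega^*\in\Sp$, which forces $\Omega^*=\Omega$.

(2) Choose $\kappa\in(0,1]$ with $\kappa|z|\leq r_0$ on $D$. Given $z\in D$, let $r=\kappa|z|$. Then $\chi_r(z)=0$, so $\Omega(z)\geq u_r(z)=A\kappa^{-5}\rho(z)/|z|^5$.
\end{proof}

Both maximality and continuity will be read off from the next lemma.

\begin{lemma}\label{glue}
Let $G\subset D$ be open, and let $v\in\ps(G)$ be negative, with
\[
\limsup_{G\ni z\to y}v(z)\leq\Omega(y)\quad\hbox{for all }y\in D\cap\de G.
\]
Assume either that $G\subset\subset D$, or that every $\gamma\in\Gamma_p$ eventually lies in $G$ and $v$ satisfies \eqref{pole}. Then $v\leq\Omega$ in $G$.
\end{lemma}

\begin{proof}
Let $u:=\max\{v,\Omega\}$ in $G$ and $u:=\Omega$ in $D\setminus G$. By the condition on $D\cap\de G$, the function $u$ is plurisubharmonic \cite[Section 2.9]{Kl}. It is negative, and in both cases it satisfies \eqref{pole}, because $\Omega$ does. So $u\in\Sp$ and $u\leq\Omega$.
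\end{proof}

\begin{corollary}\label{maximal}
The kernel $\Omega$ is a maximal plurisubharmonic function in $D$.
\end{corollary}

\begin{proof}
Let $G\subset\subset D$ be open. Let $v$ be upper semicontinuous on $\overline G$ and plurisubharmonic in $G$, with $v\leq\Omega$ on $\de G$. Then $v<0$ by the maximum principle, and Lemma~\ref{glue} gives $v\leq\Omega$ in $G$.
\end{proof}

\section{Continuity}

By the theorem of Docquier and Grauert \cite{DG} (see also \cite[Chapter VIII]{GR}), there are an open neighborhood $V$ of $M$ in $\C^N$ and a holomorphic map $\pi:V\to M$ which is the identity on $M$. When $M=\C^N$, we simply take $\pi$ to be the identity. Since $\rho\circ\pi$ is $C^1$ and $\overline D$ is compact, there are $\eta,L>0$ such that, for $z\in\overline D$ and $\xi\in\C^N$ with $|\xi|\leq\eta$,
\begin{equation}\label{rholip}
z+\xi\in V\quad\hbox{and}\quad|\rho(\pi(z+\xi))-\rho(z)|\leq L|\xi|.
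\end{equation}
Put $\epsilon:=\eta/\max_{\overline D}|z|^5$.

\begin{proposition}\label{lip}
If $a,b\in D$ and $|b-a|\leq\epsilon|a|^5$, then
\begin{equation}\label{onesided}
\Omega(b)\leq\Omega(a)+KL\,\frac{|b-a|}{|a|^5}.
\end{equation}
Consequently $\Omega$, extended by $0$ to $\de D\setminus\{p\}$, is Lipschitz on each compact subset of $\overline D\setminus\{p\}$.
\end{proposition}

\begin{proof}
Let $s:=|b-a|/|a|^5$, and define
\[
\Phi(z):=\pi\left(z+\frac{\la z,a\ra^5}{|a|^{10}}\,(b-a)\right).
\]
For $z\in\overline D$, the vector added to $z$ has norm at most $s|z|^5\leq\eta$. So $\Phi$ is holomorphic on a neighborhood of $\overline D$ in $M$, and \eqref{rholip} gives
\begin{equation}\label{move}
|\rho(\Phi(z))-\rho(z)|\leq Ls|z|^5\quad\hbox{for all }z\in\overline D.
\end{equation}
Moreover $\Phi(a)=b$, $\Phi(p)=p$, and $d\Phi_p$ is the identity of $T_pM$.

We apply Lemma~\ref{glue} to
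\[
G:=\{z\in D:\Phi(z)\in D\},\qquad v:=\Omega\circ\Phi-KLs.
\]
The function $v$ is plurisubharmonic in $G$, and $v<-KLs\leq0$. If $y\in D\cap\de G$, then $\Phi(y)\in\de D$. Hence $\rho(y)\geq-Ls|y|^5$ by \eqref{move}, and \eqref{boundary} gives
\[
\Omega(y)\geq-KLs\geq\limsup_{G\ni z\to y}v(z).
\]
If $\gamma\in\Gamma_p$, then $\Phi\circ\gamma$ has the same endpoint and the same final velocity as $\gamma$. Thus $\Phi\circ\gamma\in\Gamma_p$ and $\ell(\Phi\circ\gamma)=\ell(\gamma)$. It follows that $\gamma$ eventually lies in $G$, and that $v$ inherits \eqref{pole} from $\Omega$. Lemma~\ref{glue} now shows that $v\leq\Omega$ in $G$. At the point $a\in G$ this is \eqref{onesided}.

Let $r>0$. Exchanging the roles of $a$ and $b$, we obtain
\[
|\Omega(a)-\Omega(b)|\leq KLr^{-5}|a-b|
\]
for all $a,b\in D\cap\{|z|>r\}$ with $|a-b|\leq\epsilon r^5$. By \eqref{boundary}, $\Omega$ is bounded on $D\cap\{|z|>r\}$, so it is Lipschitz there. Since it tends to $0$ on $\de D\setminus\{p\}$, its extension by $0$ is Lipschitz on $\overline D\cap\{|z|>r\}$.
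\end{proof}

Proposition~\ref{props}, Corollary~\ref{maximal} and Proposition~\ref{lip} together prove Theorem~\ref{main}, both in $\C^n$ and in Stein manifolds.

\end{document}
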